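\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\id}{{\rm id}}
\newcommand{\FPdim}{{\rm FPdim}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Irr}{{\rm Irr}}
\newcommand{\Rep}{{\rm Rep}}
\newcommand{\sRep}{{\rm sRep}}
\newcommand{\sVec}{{\rm sVec}}
\newcommand{\rad}{{\rm rad}}
\newcommand{\red}{{\rm red}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\ot}{\otimes}
\newcommand{\bt}{\boxtimes}
\newcommand{\tb}{\mathbin{\widetilde{\boxtimes}}}
\newcommand{\be}{{\bf 1}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
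\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}

\begin{document}

\title[Braided categories with a symmetric subcategory]{On finite non-degenerate braided tensor categories with a symmetric subcategory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\E=\sRep(G\ltimes W,u)$ be a finite symmetric tensor category over $\CC$, with semisimple part $\F$. Let $\C$ be a finite non-degenerate braided tensor category containing $\E$, not necessarily as a Lagrangian subcategory. We give a necessary and sufficient condition for $\C$ to be the product over $\F$ of the center $\Z(\E)$ and a smaller non-degenerate category $\C^{\red}$. We prove that the condition holds if $\C$ has finitely generated cohomology, and also if a certain $\Ext^2$ group of $\C^{\red}$ vanishes. In particular, every slightly degenerate braided fusion category $\D$ gives a $\mathbb{Z}/16\mathbb{Z}$-torsor of non-degenerate categories containing $\sRep(W)$. The case $\D=\sVec$ is a theorem of Gelaki and Sebbag.
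\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A standard way to analyze a non-degenerate braided tensor category is through its symmetric subcategories. Over $\CC$, a finite symmetric tensor category has the form $\E=\sRep(G\ltimes W,u)$ \cite{De,EG}. Here $G$ is a finite group, $u\in G$ is a central element with $u^2=1$, and $W$ is a purely odd representation of $G$. The semisimple objects of $\E$ form the fusion subcategory $\F=\sRep(G,u)$.

For $W=0$ there is a well developed theory. Exactly $16$ non-degenerate braided fusion categories have $\sVec$ as a Lagrangian subcategory \cite{DGNO}, and they form a group ${\bf B}\cong\mathbb{Z}/16\mathbb{Z}$. More generally, the minimal non-degenerate extensions of any slightly degenerate braided fusion category form a torsor over ${\bf B}$ \cite{LKW,JFR}.

For $W\ne0$, Gelaki and Sebbag \cite[Theorem 1.1]{GS} proved that the finite non-degenerate categories having $\sRep(W)$ as a Lagrangian subcategory also form a torsor over ${\bf B}$. They are the products of $\Z(\sRep(W))$ with the elements of ${\bf B}$. The Lagrangian hypothesis is essential to their argument, which begins by showing that the centralizer of $\sVec$ has only two simple objects.

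In this paper we drop the Lagrangian hypothesis, and allow $\E$ to be any symmetric subcategory of a finite non-degenerate category $\C$. The exterior algebra $A=\wedge W^*$ is a commutative algebra in $\E$, and we call the category of its local modules
$$\C^{\red}:=\C_A^{\loc}$$
the {\em reduction} of $\C$. It is non-degenerate and contains $\F$. Shimizu and Yadav \cite{SY1,SY2} showed that passing to local modules preserves the Witt class, but in general a category cannot be recovered from its local modules. The reconstruction results of \cite{CLR,LM} do recover it, given a splitting tensor functor and a Hopf algebra attached to that functor. We show that in our situation $\C^{\red}$ alone suffices, under either of two cohomological conditions.

Write $\tb$ for the modified Deligne product over $\F$ (see \ref{sub:product}). Call an object of $\F$ {\em odd} if $u$ acts on it by $-1$. Our main result is the following.

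\begin{theorem}\label{main}
Let $\C$ be a finite non-degenerate braided tensor category containing $\E=\sRep(G\ltimes W,u)$. Assume one of the following:
\begin{enumerate}
\item[(a)] $\C$ has finitely generated cohomology;
\item[(b)] $\Ext^2_{\C^{\red}}(\be,X)=0$ for every odd object $X\in\F$.
\end{enumerate}
Then there is a braided tensor equivalence over $\E$
\begin{equation}\label{split}
\C\cong\Z(\E)\tb\C^{\red}.
\end{equation}
Moreover, $\C\mapsto\C^{\red}$ is a bijection from the equivalence classes of non-degenerate categories over $\E$ satisfying {\rm (a)} to those of non-degenerate categories over $\F$ satisfying {\rm (a)}. It is also a bijection from the classes satisfying {\rm (b)} to the classes of non-degenerate $\C_0$ over $\F$ with $\Ext^2_{\C_0}(\be,X)=0$ for all odd $X\in\F$.
\end{theorem}

Etingof and Ostrik conjectured that (a) holds for every finite tensor category \cite[Conjecture 2.18]{EO}. It is known, for instance, for the Drinfeld doubles of bosonized finite dimensional Nichols algebras of diagonal type \cite{AAPW}. Condition (b) holds if $\C^{\red}$ is semisimple, which is automatic when $\E$ is Lagrangian. It also holds if $\C^{\red}$ has a ribbon twist equal to $-1$ on the odd objects of $\F$.

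We deduce Theorem \ref{main} from a criterion which needs no hypothesis. The extensions of $\be$ by odd objects of $\F$ are governed by a $G$-module $V\supset W^*$. The squared braiding defines a skew-symmetric form $\omega$ on $V$ (see Section \ref{sec:form}).

\begin{theorem}\label{criterion}
Let $\C$ be any finite non-degenerate braided tensor category containing $\E$.
\begin{enumerate}
\item An equivalence \eqref{split} exists if and only if $W^*\cap\rad(\omega)=0$.
\item If $\rad(\omega)\ne0$, then there is $K\in\C$ such that $\Ext^*_\C(\be,K)$ is infinite dimensional and is annihilated by $\Ext^{>0}_\C(\be,\be)$.
\end{enumerate}
\end{theorem}

For $\E=\sRep(W)$ we obtain the following unconditional extension of \cite[Theorem 1.1]{GS}, which is the case $\D=\sVec$.

\begin{corollary}\label{sixteen}
Let $\D$ be a slightly degenerate braided fusion category. Consider the finite non-degenerate braided tensor categories which contain $\E=\sRep(W)$ in such a way that the centralizer $\E'$ satisfies $(\E')_A\cong\D$. Up to braided tensor equivalence there are exactly $16$ of them, and ${\bf B}$ acts on them freely and transitively.
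\end{corollary}

The paper is organized as follows. Section \ref{sec:prelim} collects the results we quote. Section \ref{sec:form} constructs $\omega$, and Section \ref{sec:nondeg} studies its radical. Theorems \ref{main} and \ref{criterion} are proved in Section \ref{sec:proof}, and Corollary \ref{sixteen} in Section \ref{sec:action}. Section \ref{sec:deg} applies the method to the M\"uger center of a degenerate category.

\begin{remark}
We expect \eqref{split} to hold without (a) or (b), but we have not been able to prove this. By Theorem \ref{criterion}, a counterexample would disprove the conjecture of Etingof and Ostrik.
\end{remark}

\begin{remark}
Two ideas come from \cite{GS}: evaluating the squared braiding on a universal extension (Proposition 3.2 there), and identifying $\C$ inside the center of a category of modules (Section 5 there). For pointed categories, a description of braidings by bilinear forms appears in \cite{BN}. The complexes in Section \ref{sec:nondeg} are of the kind used by Duflo and Serganova \cite{DS}. The operator $\partial$ there is a version of the Gysin map of a central extension. Formula \eqref{split} is analogous to the decoupling of free fermions in conformal field theory \cite{GoS}.
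\end{remark}

\section{Preliminaries}\label{sec:prelim}

All categories are $\CC$-linear, and we follow the terminology of \cite{EGNO}. In particular, tensor functors are exact and faithful, and tensor subcategories are full and closed under subquotients.

\subsection{Finite tensor categories}\label{sub:finite}
Let $T:\X\to\Y$ be a tensor functor between finite tensor categories. Suppose $\Hom(X,\be)\to\Hom(T(X),\be)$ is bijective for all $X$. Then $T$ is an equivalence onto a tensor subcategory, and onto $\Y$ if $\FPdim(\X)=\FPdim(\Y)$ \cite[Lemma 6.2.4 and Section 6.3]{EGNO}. We call such a functor an {\em embedding}. We also use that $\Ext^1(\be,\be)=0$ in any finite tensor category over $\CC$ \cite[Theorem 2.17]{EO}.

We say that $\X$ has {\em finitely generated cohomology} if the algebra $H^*(\X):=\Ext^*_\X(\be,\be)$ is finitely generated, and $\Ext^*_\X(\be,N)$ is a finitely generated $H^*(\X)$-module for every $N$. This property passes to Deligne products, by the K\"unneth formula. It also passes from $\X$ to $\Y$ along a surjective tensor functor $T$ \cite{NP}. Indeed, $T$ preserves projectives \cite[Theorem 6.1.16]{EGNO}, so $\Ext^*_\Y(\be,N)=\Ext^*_\X(\be,T^{\rm ra}(N))$, where $T^{\rm ra}$ is the right adjoint of $T$.

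\subsection{Centralizers}
Let $\C$ be a finite braided tensor category, with braiding $c$ and squared braiding $s_{X,Y}=c_{Y,X}c_{X,Y}$. We write $\overline{\C}$ for $\C$ with the reversed braiding, and $\X'$ for the centralizer of a tensor subcategory $\X$. Recall that $\C$ is {\em non-degenerate} if $\C'={\rm Vec}$, and {\em slightly degenerate} if $\C'=\sVec$. By \cite[Lemma 4.8 and Theorem 4.9]{Sh}, we have $\X''=\X\vee\C'$ and
\begin{gather}
\FPdim(\X)\FPdim(\X')=\FPdim(\C)\FPdim(\X\cap\C'),\label{dim1}\\
\FPdim(\X\vee\Y)\FPdim(\X\cap\Y)=\FPdim(\X)\FPdim(\Y).\label{dim2}
\end{gather}

An object $X\in\C$ has two lifts $X^+,X^-$ to $\Z(\C)$, with half-braidings $c_{X,-}$ and $c_{-,X}^{-1}$. If $\C$ is non-degenerate, they give an equivalence $\C\bt\overline{\C}\cong\Z(\C)$. The center of any finite tensor category is non-degenerate \cite[Theorem 1.1]{Sh}.

\begin{lemma}\label{summand}
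Let $\F\subset\C$ be a symmetric fusion subcategory. Then $\F'$ is a direct summand of the abelian category $\C$. In particular, $\C$ is semisimple, or has finitely generated cohomology, if and only if the same is true of $\F'$.
\end{lemma}

\begin{proof}
Give $\F$ the spherical structure coming from its symmetry. For $N\in\C$ put
$$e_N=\frac{1}{\dim(\F)}\sum_{X\in\Irr(\F)}\dim(X)\,({\rm Tr}_X\ot\id_N)(s_{X,N}).$$
This is a natural endomorphism, equal to the identity for $N\in\F'$. For $Y\in\F$, the usual handle slide gives
$$s_{Y,N}(\id_Y\ot e_N)=\id_Y\ot e_N$$
(cf.\ \cite[Lemma 2.13]{Mu}). It only involves decomposing $Y\ot X$ into simple objects, so $\C$ need not be semisimple. Thus the image of $e_N$ lies in $\F'$, and $e$ is a natural idempotent cutting out $\F'$. The last claim follows, since a minimal projective resolution of $\be$ lies in $\F'$.
\end{proof}

\subsection{Commutative algebras}\label{sub:alg}
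Let $A$ be a simple commutative algebra in a finite braided tensor category $\C$. Let $\C_A$ be the category of right $A$-modules, and $\C_A^{\loc}$ the braided subcategory of local modules. We use the following facts from \cite{SY1} and \cite[Theorem 1.1 and Section 2]{SY2}.
\begin{enumerate}
\item $\C_A$ is a finite tensor category of dimension $\FPdim(\C)/\FPdim(A)$. The functor $X\mapsto X\ot A$ is a surjective tensor functor, and $X\ot A$ is local if and only if $X$ centralizes $A$.
\item If $\C$ is non-degenerate then so is $\C_A^{\loc}$, and its dimension is $\FPdim(\C)/\FPdim(A)^2$.
\item If $A\in\C'$ then all modules are local, and $(\C_A)'=(\C')_A$.
\item If $T:\C\to\Y$ is a surjective braided tensor functor, then $A=T^{\rm ra}(\be)$ is simple and commutative, and $T$ is identified with $\C\to\C_A$.
\end{enumerate}
By adjunction,
\begin{equation}\label{adj}
\Ext^*_{\C_A}(X\ot A,N)=\Ext^*_\C(X,N).
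\end{equation}

Let $\X$ be a finite tensor category and $A$ a commutative algebra in $\Z(\X)$. Its half-braiding makes right $A$-modules in $\X$ into bimodules. Schauenburg \cite[Corollary 4.5]{Sc} constructed a braided equivalence
\begin{equation}\label{sch}
\Z(\X)_A^{\loc}\cong\Z(\X_A).
\end{equation}
It sends a local module to the same module, with the induced half-braiding.

Apply this to a non-degenerate $\C$ and the lift $A^-$. We obtain
\begin{equation}\label{PQ}
P\bt Q:\C\bt\overline{\C_A^{\loc}}\xrightarrow{\ \cong\ }\Z(\C_A).
\end{equation}
Here $P(X)$ is $X\ot A$ with the half-braiding induced by $c_{X,-}$, and $Q(M)$ is $M$ with the half-braiding induced by $c_{-,M}^{-1}$.

\subsection{The category $\E$ and the reduction}\label{sub:E}
Let $\E=\sRep(G\ltimes W,u)$, $\F=\sRep(G,u)$ and $n=\dim(W)$. Thus $\E$ consists of the supermodules over $\CC[G]\ltimes\wedge W$ on which $u$ acts by parity. We have $\FPdim(\F)=|G|$ and $\FPdim(\E)=2^n|G|$. For $G=\langle u\rangle$ of order $2$ we write $\E=\sRep(W)$. For $X\in\F$ we have $\Ext^1_\E(\be,X)=\Hom_G(W,X)$.

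Applying \ref{sub:alg}(4) to the restriction functor $\E\to\F$ gives the algebra $A=\wedge W^*$, with $\E_A\cong\F$. It is the injective hull of $\be$ in $\E$. It begins the Koszul resolution
\begin{equation}\label{koszul}
0\to\be\to A\to W^*\ot A\to S^2W^*\ot A\to\cdots,
\end{equation}
where $S^kW^*$ is the ordinary symmetric power of the $G$-module $W^*$.

A {\em non-degenerate category over $\E$} is a finite non-degenerate braided tensor category $\C$ with a braided embedding $\E\to\C$. Equivalences over $\E$ are required to commute with the embeddings up to a tensor isomorphism. The reduction $\C^{\red}=\C_A^{\loc}$ is a non-degenerate category over $\F$, via $X\mapsto X\ot A$, and has dimension $4^{-n}\FPdim(\C)$. Its subcategory $(\E')_A$ centralizes $\F$. Comparing dimensions by \eqref{dim1}, we get
\begin{equation}\label{cent}
(\E')_A=\F'\quad\text{inside }\C^{\red}.
\end{equation}

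\begin{lemma}\label{ZE}
The category $\Z(\E)$ has finitely generated cohomology.
\end{lemma}

\begin{proof}
An object of $\F'\subset\Z(\E)$ is an object of $\E$ with a half-braiding which restricts to the symmetry on $\F$. Such a half-braiding amounts to a coaction of $\wedge W$. Equivalently, it is a $G$-equivariant action of $\wedge W^*$ which supercommutes with the action of $\wedge W$. So $\F'\cong\sRep(G\ltimes(W\oplus W^*),u)$ as a tensor category.

The cohomology of any module over $\wedge(W\oplus W^*)$ is finitely generated over $S(W^*\oplus W)$. By Noether's theorem, its $G$-invariants are finitely generated over the finitely generated algebra $S(W^*\oplus W)^G$. Now apply Lemma \ref{summand}.
\end{proof}

\subsection{The modified Deligne product}\label{sub:product}
Let $R=\bigoplus_{X\in\Irr(\F)}X^*\bt X$ be the algebra attached by \ref{sub:alg}(4) to the functor $\ot:\F\bt\F\to\F$. It is separable, of dimension $|G|$. For non-degenerate categories $\C_1,\C_2$ over $\F$, define as in \cite{LKW}
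$$\C_1\tb\C_2:=(\C_1\bt\C_2)_R^{\loc}.$$
For $\F=\sVec$ this is the product used in \cite{GS}. If $\C_1$ is a category over $\E$, then so is $\C_1\tb\C_2$, via $X\mapsto(X\bt\be)\ot R$.

\section{The monodromy form}\label{sec:form}

Let $\B$ be a finite braided tensor category with $\F\subset\B'$. The main example is $\B=\F'\subset\C$.

Since $\F$ is semisimple, there are an odd object $M\in\F$ and an extension
$$0\to M\to U\to\be\to0$$
in $\B$ such that pushout gives $\Hom(M,X)\cong\Ext^1_\B(\be,X)$ for all odd $X\in\F$. Let $V:=M^*$, viewed as a $G$-module.

The endomorphism $s_{U,U}-\id$ vanishes on $M\ot U$ and on $U\ot M$. Its composites with the two projections $U\ot U\to U$ vanish as well. So it factors as
$$U\ot U\to\be\xrightarrow{\ \beta\ }M\ot M\to U\ot U.$$
Now $s_{U,U}$ commutes with $c_{U,U}$, so $c_{M,M}\beta=\beta$. Since $M$ is odd, $\beta$ is a $G$-invariant {\em skew-symmetric} bilinear form on $V$. We denote this form by $\omega$.

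A $G$-submodule of $V$ has the form $Y^*$ for a quotient $M\to Y$. Let $U_Y$ be the corresponding pushout of $U$. Let $\E_Y$ be the tensor subcategory generated by $\F$ and $U_Y$. By naturality, $U_{Y_1}$ centralizes $U_{Y_2}$ if and only if $\omega(Y_1^*,Y_2^*)=0$.

\begin{lemma}\label{EY}
If $Y^*$ is isotropic, then $\E_Y\cong\sRep(G\ltimes Y,u)$, with semisimple part $\F$. Every symmetric subcategory $\E\subset\B$ with semisimple part $\F$ is of this form.
\end{lemma}

\begin{proof}
The generators of $\E_Y$ centralize one another, and their composition factors lie in $\F$. So $\E_Y\cong\sRep(G\ltimes W_1,u)$ for some $W_1$, by Deligne's theorem.

The class of $U_Y$ is a $G$-map $W_1\to Y$. It is onto, because all nonzero pushouts of $U_Y$ are non-split. Its kernel acts trivially on the generators, hence on all of $\E_Y$, so the kernel is zero.

Conversely, let $\E=\sRep(G\ltimes W,u)\subset\B$. The injections $\Ext^1_\E(\be,X)\to\Ext^1_\B(\be,X)$ give a surjection $M\to W$. Then $U_W=\wedge W/\wedge^{\ge2}W$, and this object generates $\E$ together with $\F$.
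\end{proof}

From now on $\C$ is a non-degenerate category over $\E$, and $\B=\F'$. Thus $W^*$ is an isotropic submodule of $V$. We call a symmetric subcategory $\E^\dagger\subset\C$ a {\em partner} of $\E$ if its semisimple part is $\F$, its dimension is $\FPdim(\E)$, and
$$\E\cap(\E^\dagger)'=\F=\E^\dagger\cap\E'.$$

\begin{proposition}\label{partner}
If an isotropic submodule $Y^*\subset V$ is perfectly paired with $W^*$ by $\omega$, then $\E_Y$ is a partner of $\E$. Such a submodule exists if $W^*\cap\rad(\omega)=0$.
\end{proposition}

\begin{proof}
Suppose that $\E\cap\E_Y'$ is larger than $\F$. Then it is not semisimple, so it contains a non-split extension of $\be$ by a simple object. This extension is $U_{Y_1}$ for some $0\ne Y_1^*\subset W^*$. We get $\omega(Y_1^*,Y^*)=0$, a contradiction. The equality $\E_Y\cap\E'=\F$ follows by symmetry, and the remaining conditions follow from Lemma \ref{EY}.

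Now assume $W^*\cap\rad(\omega)=0$. Let $L$ be a $G$-stable complement to $(W^*)^\perp$ in $V$. It is perfectly paired with $W^*$. Define a $G$-map $\varphi:L\to W^*$ by $\omega(\varphi(l),l')=-\frac12\omega(l,l')$. Then $Y^*=\{l+\varphi(l)\mid l\in L\}$ is as required.
\end{proof}

The radical of $\omega$ can be computed after removing the group $G$. If $u=1$ then $V=0$, so assume $u\ne1$. Let $O={\rm Fun}(G/\langle u\rangle)$ be the algebra attached to the fiber functor $\F\to\sVec$, and put $\D:=\B_O$.

\begin{lemma}\label{deequiv}
The category $\D$ is slightly degenerate, and contains $\E_O=\sRep(W)$ with centralizer $(\E')_O$. The triple $(V,\omega,W^*)$ of $\D$ is that of $\B$, with the action of $G$ forgotten.
\end{lemma}

\begin{proof}
We have $\B'=\F$, so $\D'=\F_O=\sVec$. An $O$-module centralizes a free module $X\ot O$ if and only if its underlying object centralizes $X$. This identifies the centralizer of $\E_O$.

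Let $S\in\D'$ be the odd line, and let $O^-\in\F$ be its underlying object, which is odd. By \eqref{adj},
$$\Hom_\D(M\ot O,S)=\Hom_\B(M,O^-)\cong\Ext^1_\B(\be,O^-)=\Ext^1_\D(\be,S).$$
So $U\ot O$ is the universal extension in $\D$. The functor $\B\to\D$ is braided, so it preserves $\beta$.
\end{proof}

\section{The radical of the monodromy form}\label{sec:nondeg}

In this section $\D$ is any finite slightly degenerate braided tensor category, and $S\in\D'$ is the odd line. Thus $V=\Ext^1_\D(\be,S)$. For $x\in V$ let $U_x$ be the corresponding extension. Put $\Pi:=S\ot-$. The associativity constraint of $\sVec$ is trivial, so we may assume that $\Pi^2=\id$.

\subsection{Odd operators}
For $N\in\D$, the endomorphism $s_{U_x,N}-\id$ of $U_x\ot N$ vanishes on $S\ot N$ and has image in $S\ot N$. It therefore induces a morphism
$$\xi^x_N:N\to\Pi N,$$
natural in $N$ and linear in $x$. It is zero if and only if $N$ centralizes $U_x$. By the definition of $\omega$,
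\begin{equation}\label{xiU}
\xi^x_{U_y}=\omega(x,y)\cdot\big(U_y\to\be=\Pi S\to\Pi U_y\big).
\end{equation}

The hexagon axioms give
$$s_{U_x,S\ot N}=(c_{S,U_x}\ot\id)(\id_S\ot s_{U_x,N})(c_{U_x,S}\ot\id).$$
Since $S\in\D'$ and $c_{S,S}=-\id$, it follows that
\begin{equation}\label{sign}
\xi^x_{\Pi N}=-\Pi\xi^x_N.
\end{equation}
Combining this with the naturality of $\xi^x$ with respect to $\xi^y_N$, we get
\begin{equation}\label{anti}
\Pi\xi^x_N\circ\xi^y_N=-\Pi\xi^y_N\circ\xi^x_N.
\end{equation}
In particular $\Pi\xi^x_N\circ\xi^x_N=0$. So $\xi^x_L=0$ for every simple $L$, by Schur's lemma.

Let $X\subset V$ be an isotropic subspace of dimension $m$. Let $\D_X$ be the centralizer of the corresponding subcategory $\sRep(X^*)\subset\D$. It consists of the objects on which $\xi^x=0$ for all $x\in X$, so it contains all the simple objects of $\D$.

For $N\in\D$, let $IN\subset N$ be the sum of the images of the maps $\Pi\xi^x_N$, $x\in X$. Then $N/IN$ is the largest quotient of $N$ lying in $\D_X$. By \eqref{anti}, we have $I^{m+1}N=0$, and there are epimorphisms
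\begin{equation}\label{gr}
\wedge^jX\ot\Pi^j(N/IN)\to I^jN/I^{j+1}N.
\end{equation}

\begin{lemma}\label{free}
If $N$ is projective, the maps \eqref{gr} are isomorphisms.
\end{lemma}

\begin{proof}
Let $P(L)$ be the projective cover of a simple object $L$. Then $P_X(L):=P(L)/IP(L)$ is its projective cover in $\D_X$. By \eqref{gr},
$$\FPdim(P(L))\le2^m\FPdim(P_X(L)).$$
Multiply by $\FPdim(L)$ and sum over $L$, to get $\FPdim(\D)\le2^m\FPdim(\D_X)$. On the other hand, \eqref{dim1} gives $2^{m+1}\FPdim(\D_X)=2\FPdim(\D)$. So equality holds for every $L$.
\end{proof}

\subsection{Finite generation}

\begin{theorem}\label{fg}
Suppose that $\rad(\omega)\ne0$. Then there is $K\in\D$ such that $\Ext^*_\D(\be,K)$ is infinite dimensional and is annihilated by $H^{>0}(\D)$. In particular, if $\D$ has finitely generated cohomology then $\omega$ is non-degenerate.
\end{theorem}

\begin{proof}
Fix $0\ne x\in\rad(\omega)$, and write $\xi=\xi^x$.

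{\em Step 1: a functor to complexes.} Let $\M$ be the abelian category of finite dimensional $\mathbb{Z}/2\mathbb{Z}$-graded complexes $(N,d)$. Let $\Pi$ be the shift functor of $\M$, which changes the sign of $d$, and put $\xi_N:=d:N\to\Pi N$. Then \eqref{sign} holds in $\M$. The projective objects of $\M$ are the acyclic complexes. Define
$$\Phi:\D\to\M,\qquad\Phi(N)=\Hom(P(\be),N)\oplus\Hom(P(\be),\Pi N),$$
with differential induced by $\xi_N$ and $\Pi\xi_N$. The functor $\Phi$ is exact, it commutes with $\Pi$ and $\xi$, and $\Phi(\be)=\CC$.

Apply Lemma \ref{free} to the isotropic line $X=\CC x$. It says that $\ker(\Pi\xi_N)={\rm im}(\xi_N)$ for projective $N$. So $\Phi$ preserves projective objects. Let
$$r:\Ext^k_\D(\be,\Pi^j\be)\to\Ext^k_\M(\CC,\Pi^j\CC)$$
be the maps induced by $\Phi$. By \eqref{xiU}, the differential of $\Phi(U_y)$ is zero for every $y\in V$. Hence
\begin{equation}\label{r1}
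r=0\quad\text{on }\Ext^1_\D(\be,\Pi\be).
\end{equation}

{\em Step 2: an operator of degree $-1$.} The following construction applies both to $\be\in\D$ and to $\CC\in\M$. Let $(P_\bullet,b)$ be a projective resolution of $\be$. The chain map $\xi:P_\bullet\to\Pi P_\bullet$ lifts $\xi_\be=0$. So there are maps $h:P_j\to\Pi P_{j+1}$ with
$$\xi=(\Pi b)h+hb.$$
For a cocycle $a:P_k\to\Pi^k\be$, put
$$\partial a:=(\Pi a)h:P_{k-1}\to\Pi^{k+1}\be=\Pi^{k-1}\be.$$
Then $(\partial a)b=(\Pi a)\xi=\xi a=0$, since $\xi$ vanishes on $\Pi^k\be$. If $a=a'b$, then similarly $\partial a=-(\Pi a')hb$ is a coboundary. So we get a map
$$\partial:\Ext^k(\be,\Pi^k\be)\to\Ext^{k-1}(\be,\Pi^{k-1}\be).$$

This map is independent of the choices. Indeed, let $(P'_\bullet,b',h')$ be another choice, and let $f:P'_\bullet\to P_\bullet$ be a comparison map. Then $g=hf-(\Pi f)h'$ satisfies $(\Pi b)g+gb'=0$. Since there are no $\Ext$ groups in degree $-1$, we can write $g=(\Pi b)v-vb'$. Hence $(\Pi a)g=-(\Pi a)vb'$ is a coboundary.

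The functor $\Phi$ carries a choice for $\be$ to a choice for $\CC$. Therefore $r\partial=\partial r$.

{\em Step 3: computation in $\M$.} Let $\varepsilon:\Lambda\to\CC$ be the two-dimensional projective cover. The objects $P_j=\Pi^j\Lambda$, with differentials $b_j=\Pi^j\xi_\Lambda$, form a minimal resolution of $\CC$. So $\Ext^k_\M(\CC,\Pi^k\CC)$ is one-dimensional, with basis $t_k=\Pi^k\varepsilon$.

By \eqref{sign}, $\xi_{P_j}=(-1)^j\Pi^j\xi_\Lambda$. Note that $\Pi P_{j+1}=P_j$. So we may take $h$ to be the scalar $\gamma_j$ on $P_j$, provided that $\gamma_0=1$ and $\gamma_j+\gamma_{j-1}=(-1)^j$. The solution is $\gamma_j=(-1)^j(j+1)$. Thus
$$\partial t_k=(-1)^{k-1}k\,t_{k-1}.$$
As the characteristic is zero, $\partial$ is injective on $\Ext^k_\M(\CC,\Pi^k\CC)$ for all $k\ge1$. By Step 2, \eqref{r1} and induction, $r=0$ on $\Ext^k_\D(\be,\Pi^k\be)$ for all $k\ge1$. Since $\Ext^k_\M(\CC,\CC)=0$ for odd $k$, we conclude that $r=0$ on $H^{>0}(\D)$.

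{\em Step 4.} The exact functor $\Phi$ has a right adjoint. Let $K$ be its value on $\CC$. As $\Phi$ preserves projective resolutions,
$$\Ext^*_\D(\be,K)\cong\Ext^*_\M(\CC,\CC),$$
with $H^*(\D)$ acting on the right hand side through $r$. This space is nonzero in every even degree, and $H^{>0}(\D)$ acts on it by zero.
\end{proof}

\subsection{Vanishing of $\Ext^2$}

\begin{proposition}\label{ext2D}
Let $X\subset V$ be isotropic. If $\Ext^2_{\D_X}(\be,S)=0$, then $X\cap\rad(\omega)=0$.
\end{proposition}

\begin{proof}
Let $0\ne\lambda\in X^*$. It suffices to find $y\in V$ with $\omega(x,y)=\lambda(x)$ for all $x\in X$.

Put $P=P(\be)$, and let $\varepsilon:P_X(\be)\to\be$ be the projection. By Lemma \ref{free}, $IP/I^2P\cong X\ot\Pi P_X(\be)$. So $\lambda\ot\Pi\varepsilon$ defines an epimorphism $f:IP\to S$. The object $N=P/\ker(f)$ is an extension of $P_X(\be)$ by $S$. By construction,
\begin{equation}\label{xiN}
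\Pi\xi^x_N=\lambda(x)\cdot\big(\Pi N\to\Pi\be=S\to N\big),\qquad x\in X.
\end{equation}

Hence $N_0:=\ker(N\to\be)$ lies in $\D_X$. It is an extension of $\ker(\varepsilon)$ by $S$. Its class lies in
$$\Ext^1_{\D_X}(\ker(\varepsilon),S)\cong\Ext^2_{\D_X}(\be,S)=0.$$
So $N_0=S\oplus N_1$, and $N/N_1$ is an extension $U_y$ of $\be$ by $S$. Comparing \eqref{xiN} with \eqref{xiU} gives $\omega(x,y)=\lambda(x)$.
\end{proof}

We now return to a non-degenerate category $\C$ over $\E$.

\begin{theorem}\label{ab}
If $\C$ satisfies {\rm (a)} or {\rm (b)}, then $W^*\cap\rad(\omega)=0$. In particular, $\E$ has a partner.
\end{theorem}

\begin{proof}
We may assume $u\ne1$. Let $\D=(\F')_O$ be as in Lemma \ref{deequiv}.

Under (a), the category $\D$ has finitely generated cohomology, by Lemma \ref{summand} and \ref{sub:finite}. So Theorem \ref{fg} applies.

Assume (b). We have $\D_{W^*}=(\E')_O$, so \eqref{adj} gives $\Ext^2_{\D_{W^*}}(\be,S)=\Ext^2_{\E'}(\be,O^-)$. By Proposition \ref{ext2D}, it suffices to show that $\Ext^2_{\E'}(\be,X)=0$ for every odd $X\in\F$.

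For $Y\in\F$, it follows from \eqref{adj}, \eqref{cent} and Lemma \ref{summand} that
$$\Ext^j_{\E'}(\be,Y\ot A)=\Ext^j_{\C^{\red}}(\be,Y).$$
Tensor the resolution \eqref{koszul} with $X$. We see that $\Ext^2_{\E'}(\be,X)$ vanishes if the following three spaces do:
$$\Ext^2_{\C^{\red}}(\be,X),\qquad\Ext^1_{\C^{\red}}(\be,X\ot W^*),\qquad\Hom(\be,X\ot S^2W^*).$$
The first vanishes by (b). The third vanishes because $X\ot S^2W^*$ is odd. For the second, $X\ot W^*$ lies in $\Rep(G/\langle u\rangle)$, so it is a direct summand of a multiple of $O$. Finally,
$$\Ext^1_{\C^{\red}}(\be,O)=\Ext^1_{(\C^{\red})_O}(\be,\be)=0.$$
The last claim of the theorem is Proposition \ref{partner}.
\end{proof}

\section{The proof of Theorem \ref{main}}\label{sec:proof}

\subsection{Factorization}
Let $\C$ be a non-degenerate category over $\E$.

\begin{theorem}\label{factor}
Let $\E^\dagger$ be a partner of $\E$. Let $A^\dagger\in\E^\dagger$ be its algebra as in \ref{sub:E}, and put $\C_0=\C_{A^\dagger}^{\loc}$. Then $\C\cong\Z(\E)\tb\C_0$ over $\E$. Moreover, there is a surjective tensor functor $\C\to\C_0$.
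\end{theorem}

\begin{proof}
Put $\A=\C_{A^\dagger}$, and let $T:\C\to\A$ be the free module functor. Let $P,Q$ be as in \eqref{PQ}. We regard $\F$ as a subcategory of $\C_0$ via $T$.

{\em Step 1: $T$ embeds $\E$ in $\A$, and $T(\E)\cap\C_0=\F$.} For $X\in\E$ we have $\Hom_\A(T(X),\be)=\Hom_\C(X,A^\dagger)$. The image of a morphism $X\to A^\dagger$ lies in $\E\cap\E^\dagger=\F$. Hence it lies in the socle $\be$ of $A^\dagger$. So $T|_\E$ is an embedding.

If $T(X)$ is local, then $X$ centralizes $A^\dagger$. It also centralizes $\F$, and $\E^\dagger$ is generated by $\F$ and $A^\dagger$. So $X\in\E\cap(\E^\dagger)'=\F$.

{\em Step 2: a functor $(\E\bt\C_0)_R\to\A$.} Put $\X=\E\bt\C_0$. Restrict $P\bt Q$ to $\E\bt\overline{\C_0}$ and forget the half-braidings. This gives a tensor functor
$$\Theta:\X\to\A,\qquad X\bt M\mapsto T(X)\ot_{A^\dagger}M.$$
Let $Y\in\Z(\X)$, and let $Z\in\Z(\A)$ lift $\Theta(Y)$. We say that $Y$ {\em matches} $Z$ if $\Theta$ carries the half-braiding of $Y$ with any $Y_1\in\X$ to the half-braiding of $Z$ with $\Theta(Y_1)$. We claim:
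\begin{enumerate}
\item[(i)] $X^+\bt\be$ matches $P(X)$, for $X\in\E$;
\item[(ii)] $\be\bt M^-$ matches $Q(M)$, for $M\in\C_0$;
\item[(iii)] $\be\bt T(X)^+$ matches $P(X)$, for $X\in\F$.
\end{enumerate}
Claims (i) and (ii) hold because $P\bt Q$ is braided.

For (iii), it suffices to test against objects $\be\bt N$ and $X_1\bt\be$. Against $\be\bt N$, both half-braidings are induced by $c_{X,N}$. Against $X_1\bt\be$, the tensor structure of $\Theta$ produces $c_{X_1,X}^{-1}$, while $P(X)$ produces $c_{X,X_1}$. These agree because $\E$ is symmetric.

By (i) and (iii), the algebra $R^+\in\Z(\X)$ matches $P(R_0)$, where $R_0=\bigoplus X^*\ot X\in\F$ is the image of $R$ under $\ot$. The counit $R_0\to\be$ is an algebra map. It gives an algebra map $P(R_0)\to\be$ in $\Z(\A)$. So extension of scalars defines a tensor functor
$$\overline\Theta:\X_R\to\A,\qquad N\mapsto\Theta(N)\ot_{\Theta(R)}\be,$$
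with $\overline\Theta(Y\ot R)=\Theta(Y)$. It is exact because $R$ is separable.

{\em Step 3: $\overline\Theta$ is an equivalence.} Every object of $\X_R$ is a direct summand of a free module. So $\overline\Theta$ is an embedding if the injection
$$\Hom_\X(Y,R)=\Hom_{\X_R}(Y\ot R,R)\to\Hom_\A(\Theta(Y),\be)$$
is bijective for all $Y\in\X$. Both sides are left exact in $Y$. So it suffices to compare dimensions for $Y=X\bt M$.

In that case the right hand side is $\Hom_\A(M,T(X^*))$. By Step 1, the image of a morphism $M\to T(X^*)$ lies in $\F$, hence in $T({\rm soc}\,X^*)$. So the dimension of the right hand side is
$$\sum_{L\in\Irr(\F)}\dim\Hom(L,X^*)\,\dim\Hom(M,T(L))=\dim\Hom_\X(X\bt M,R).$$
Thus $\overline\Theta$ is an embedding. It is an equivalence because
$$\FPdim(\X_R)=\frac{2^n|G|\cdot4^{-n}\FPdim(\C)}{|G|}=\FPdim(\A).$$

{\em Step 4: centers.} We have $\Z(\X)=\Z(\E)\bt\C_0\bt\overline{\C_0}$, and $R^+$ lies in the product of the first two factors. By \eqref{sch}, Step 3 and \eqref{PQ},
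$$\big(\Z(\E)\tb\C_0\big)\bt\overline{\C_0}\cong\Z(\X_R)\cong\Z(\A)\cong\C\bt\overline{\C_0}.$$
Every object of $\A$ is a direct summand of some $\Theta(Y)$. So a half-braiding in $\A$ is determined by its values on these objects. Therefore (ii) shows that the equivalence identifies the two copies of $\overline{\C_0}$. Passing to their centralizers gives $\Z(\E)\tb\C_0\cong\C$. By (i), this is an equivalence over $\E$.

Finally, the restriction functor $\E\to\F$ gives surjective tensor functors
$$\C\to\A\cong(\E\bt\C_0)_R\to(\F\bt\C_0)_R\cong\C_0.$$
The last equivalence is Step 3 for $W=0$.
\end{proof}

\begin{lemma}\label{redprod}
Let $\C_0$ be a non-degenerate category over $\F$. There are equivalences over $\F$
$$(\C\tb\C_0)^{\red}\cong\C^{\red}\tb\C_0,\qquad(\Z(\E)\tb\C_0)^{\red}\cong\C_0.$$
\end{lemma}

\begin{proof}
The algebras $A\bt\be$ and $R$ lie in the symmetric subcategory $\E\bt\F$ of $\C\bt\C_0$. Both sides of the first equivalence are the category of local modules over their tensor product, formed in two stages.

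By \eqref{sch}, $\Z(\E)^{\red}\cong\Z(\E_A)=\Z(\F)$. The category $\F$ is its own partner, so Theorem \ref{factor} for $W=0$ gives $\Z(\F)\tb\C_0\cong\C_0$. The second equivalence now follows from the first.
\end{proof}

In particular, the category $\C_0$ in Theorem \ref{factor} is equivalent over $\F$ to $\C^{\red}$.

\subsection{Proof of Theorem \ref{criterion}}
(1) Suppose $W^*\cap\rad(\omega)=0$. Then \eqref{split} follows from Proposition \ref{partner}, Theorem \ref{factor} and Lemma \ref{redprod}.

For the converse, note that $W^*\cap\rad(\omega)=0$ has the following meaning. Every non-split extension of $\be$ by a simple object in $\E$ fails to centralize some extension of $\be$ by an odd object of $\F$. This holds in $\Z(\E)$, by Lemma \ref{ZE} and Theorem \ref{ab}. The functor $X\mapsto(X\bt\be)\ot R$ is a braided embedding of $\F'\subset\Z(\E)$ into $\Z(\E)\tb\C^{\red}$. So it holds in that category too.

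(2) Apply Theorem \ref{fg} to $\D=(\F')_O$, and regard $K$ as an object of $\C$. By \eqref{adj} and Lemma \ref{summand}, $\Ext^*_\C(\be,K)=\Ext^*_\D(\be,K)$. The algebra $H^*(\C)$ acts on this space through $H^*(\D)$. \qed

\subsection{Completion of the proof of Theorem \ref{main}}
The equivalence \eqref{split} follows from Theorems \ref{ab} and \ref{criterion}(1). Together with Lemma \ref{redprod}, it gives the bijection in case (b), with inverse $\C_0\mapsto\Z(\E)\tb\C_0$. In case (a) it remains to check that both maps preserve finite generation.

Suppose $\C$ satisfies (a). Then so does $\C^{\red}$, because Theorem \ref{factor} provides a surjective tensor functor $\C\to\C^{\red}$.

Conversely, suppose $\C_0$ satisfies (a). Then so does $\Z(\E)\bt\C_0$, by Lemma \ref{ZE}. Let $\Y$ be the centralizer of $\F\bt\F$ in $\Z(\E)\bt\C_0$. By Lemma \ref{summand} and \ref{sub:finite}, $\Y$ and $\Y_R$ satisfy (a). Now $\Y_R$ centralizes $\F$ in $\Z(\E)\tb\C_0$, and by \eqref{dim1} it is the whole centralizer. So $\Z(\E)\tb\C_0$ satisfies (a), by Lemma \ref{summand}. \qed

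\section{The action of the group ${\bf B}$}\label{sec:action}

Let $\E=\sRep(W)$, and let $\D$ be a slightly degenerate braided fusion category. A {\em minimal non-degenerate extension} of $\D$ is a non-degenerate category containing $\D$ as the centralizer of $\sVec$.

Such extensions exist \cite[Main Theorem]{JFR}, and ${\bf B}$ acts on them freely and transitively via $\tb$ \cite[Theorem 5.4]{LKW}. The $16$ extensions are pairwise non-equivalent even as braided fusion categories. For this fact, and for the validity of \cite{LKW} without unitarity, see \cite[Section 3]{JF}.

\begin{proof}[Proof of Corollary \ref{sixteen}]
By \eqref{cent}, the condition $(\E')_A\cong\D$ says that $\C^{\red}$ is a minimal non-degenerate extension of $\D$. Then $\C^{\red}$ is semisimple by Lemma \ref{summand}, so (b) holds. By Theorem \ref{main} there are exactly $16$ classes of such $\C$ over $\E$. By Lemma \ref{redprod}, the action of ${\bf B}$ on them is free and transitive.

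It remains to show that these classes stay distinct when the embedding of $\E$ is forgotten. We may assume $n>0$. Let $\E_1,\E_2\subset\C$ be two copies of $\sRep(W)$, both with semisimple reduction. We must show that the two reductions are equivalent.

Let $S$ and $A_1$ be the odd line and the algebra of $\E_1$. By \eqref{adj}, $A_1$ is injective in $\E_1'$. So $A_1^*\in\E_1$ is the projective cover of $\be$ in $\E_1'$. By Lemmas \ref{free} and \ref{summand}, the projective cover of $\be$ in $\C$ then has only $\be$ and $S$ as composition factors. The odd line of $\E_2$ has a non-split extension with $\be$, so it equals $S$. Thus $\E_1$ and $\E_2$ correspond to $n$-dimensional isotropic subspaces $W_1^*,W_2^*$ of the same space $V$.

Since $A_1^*\in\E_1$, we also have
$$(W_1^*)^\perp=\Ext^1_{\E_1'}(\be,S)=W_1^*.$$
Together with Theorem \ref{ab}, this shows that $V$ is symplectic of dimension $2n$. The Lagrangian subspaces $W_1^*$ and $W_2^*$ have a common Lagrangian complement. By Proposition \ref{partner}, $\E_1$ and $\E_2$ have a common partner $\E^\dagger$. By Theorem \ref{factor} and Lemma \ref{redprod}, both reductions are equivalent to $\C_{A^\dagger}^{\loc}$.
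\end{proof}

\begin{remark}
When $\E$ has a partner, there is a surjective tensor functor $\C\to\C^{\red}$. So $\C$ is integral if and only if $\C^{\red}$ is. For $\D=\sVec$ this recovers the count of $8$ integral and $8$ non-integral categories in \cite[Theorem 1.1]{GS}.
\end{remark}

\section{Degenerate braided tensor categories}\label{sec:deg}

Under similar hypotheses, the non-semisimple part of a M\"uger center splits off.

\begin{theorem}\label{deg}
Let $\B$ be a finite braided tensor category with $\B'=\E=\sRep(G\ltimes W,u)$. Assume that $\Z(\B)$ has finitely generated cohomology, or that $\B_A$ is semisimple. Then there is a tensor subcategory $\B_0\subset\B$, with M\"uger center $\F$, such that $\B_0\cong\B_A$ and
$$\B\cong(\E\bt\B_0)_R$$
as braided tensor categories.
\end{theorem}

\begin{proof}
The category $\Z(\B)$ contains $\B$ and $\overline\B$ as mutual centralizers, and $\E$ lies in both. By \eqref{sch}, its reduction is $\Z(\B_A)$. So it satisfies (a) or (b), and $\E$ has a partner $\E^\dagger\subset\Z(\B)$ by Theorem \ref{ab}. Put
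$$\B_0=\B\cap(\E^\dagger)'=(\overline\B\vee\E^\dagger)'.$$
Then $\E\cap\B_0=\F$. Since $\overline\B\subset\E'$, we also have $\overline\B\cap\E^\dagger=\F$. By \eqref{dim1} and \eqref{dim2}, it follows that $\FPdim(\B_0)=2^{-n}\FPdim(\B)$.

The tensor product $\E\bt\B_0\to\B$ is a braided functor, and it induces a braided tensor functor $(\E\bt\B_0)_R\to\B$. As $\E\cap\B_0=\F$, the argument of Step 3 of Theorem \ref{factor} shows that this is an embedding. The dimensions agree, so it is an equivalence.

An object of $\B_0$ which centralizes $\B_0$ therefore centralizes $\B$. So it lies in $\E\cap\B_0=\F$. Finally, for $N\in\B_0$ the image of any morphism $N\to A$ lies in $\F$, hence in $\be$. So the free module functor $\B_0\to\B_A$ is an embedding, and it is an equivalence by dimensions.
\end{proof}

\end{document}
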